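\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Sharp exponents for bounded generation]{Sharp exponents for bounded generation in quotients of rings of algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal exponents in the bounded generation theorem over $\cO/\fa$ conjectured by Salehi Golsefidy and proved by Tang and Zhang. Let $\cO$ be the ring of integers of a number field of degree at most $d$, and let $A\subset\cO$ meet $N(\fa)^\delta$ classes modulo $\fa$. For every $\epsilon<(k\delta-1)/d$, bounded sums and differences of $k$-fold products of $A$ cover a cyclic group of order at least $N(\fa)^\epsilon$ modulo a divisor of $\fa^{k-1}$. The threshold $(k\delta-1)/d$ is best possible, and we also find the threshold for every other power of $\fa$.
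\end{abstract}
\maketitle

\section{Introduction}

One consequence of the sum-product theorem of Bourgain, Katz and Tao \cite{BKT04} is that a set $A\subset\mathbb F_p$ with $|A|\ge p^\delta$ generates $\mathbb F_p$ in a bounded number of steps: $\sum_CA^k=\mathbb F_p$ for some $k$ and $C$ depending only on $\delta$. Throughout, $A^k$ is the set of products of $k$ elements of $A$, and $\sum_CX$ is the set of sums of $C$ elements of $X$. Glibichuk and Konyagin \cite{GK07} showed that any $k>1/\delta$ will do, and intervals show that no $k<1/\delta$ will. The same threshold governs multilinear exponential sums over $\mathbb F_p$, by work of Bourgain \cite{Bou09}, and multiplicative convolutions on $\mathbb R$, by work of Orponen, de Saxc\'e and Shmerkin \cite{OSS23}.

When the ring has many ideals, $A$ may lie in one of them or have a very small image in some quotient, and one can only ask for a large subgroup modulo a suitable new modulus. Bourgain \cite{Bou08} developed the sum-product theory of $\Z/q\Z$. Bourgain and Gamburd \cite{BG09} and Salehi Golsefidy \cite{SG20} treated $\cO/\cP^n$, where $\cO$ is the ring of integers of a number field and $\cP$ is a prime ideal. With applications to super approximation in mind, Salehi Golsefidy \cite[Conjecture 6]{SG20} conjectured a statement for all ideals, which Tang and Zhang then proved. Write $\pi_\fa$ for reduction modulo $\fa$, and $N(\fa)=|\cO/\fa|$.

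\begin{thmx}[Tang--Zhang \cite{TZ23}]\label{TZ}
Let $0<\delta<1$ and $d\ge1$. There exist $\epsilon>0$ and positive integers $C_1,C_2,C_3,N_0$ with the following property. If $\cO$ is the ring of integers of a number field of degree at most $d$, $\fa$ is a nonzero ideal with $N(\fa)\ge N_0$, and $A\subset\cO$ satisfies $|\pi_\fa(A)|\ge N(\fa)^\delta$, then for some ideal $\fa'\supset\fa^{C_1}$ and some $a\in\cO$,
\[
\pi_{\fa'}(\Z a)\subset\pi_{\fa'}\Big(\sum_{C_3}A^{C_2}-\sum_{C_3}A^{C_2}\Big),\qquad|\pi_{\fa'}(\Z a)|\ge N(\fa)^\epsilon.
\]
\end{thmx}

The proof in \cite{TZ23} iterates local sum-product and character sum estimates, and it gives no values for the constants. Call $(\epsilon,C_1,C_2)$ \emph{admissible} for $(\delta,d)$ if Theorem \ref{TZ} holds with these three values and some $C_3,N_0$. Our main result finds the admissible triples, apart from the boundary.

\begin{theorem}\label{main}
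Let $0<\delta<1$, let $d,C_1,C_2$ be positive integers, and put
\[
\epsilon^*=\frac{\min\{C_1,\,C_2-1\}-C_2(1-\delta)}{d}.
\]
For $\epsilon>0$, the triple $(\epsilon,C_1,C_2)$ is admissible for $(\delta,d)$ if $\epsilon<\epsilon^*$, and is not admissible if $\epsilon>\epsilon^*$.
\end{theorem}

In particular, the least possible values of $C_1$ and $C_2$ are
\[
C_1=\lfloor1/\delta\rfloor,\qquad C_2=\lfloor1/\delta\rfloor+1.
\]
They are attained together and do not depend on $d$. Thus the condition $k>1/\delta$ of Glibichuk and Konyagin suffices for every ideal of every number field. Also, $\epsilon$ can be made as large as we like by increasing $C_1$ and $C_2$.

The positive half of Theorem \ref{main} comes from the following inequality. As in \cite{SG20}, we measure $\Z a$ by the norm of the ideal $(\fa':a)=\{x\in\cO:xa\in\fa'\}$, which equals $|\pi_{\fa'}(\cO a)|$. From now on $\cO$ is the ring of integers of a number field of degree at most $d$, and all ideals of $\cO$ are nonzero.

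\begin{theorem}\label{ineq}
Let $k\ge2$ and $0<\eta<1$. There is $C\le(dk/\eta)^{O(k)}$ such that, if $N(\fa)$ is large in terms of $d,k,\eta$, then for every nonempty $A\subset\cO$ there are an ideal $\fa'\supset\fa^{k-1}$ and $a\in\cO$ with
\[
\pi_{\fa'}(\Z a)\subset\pi_{\fa'}\Big(\sum_CA^k-\sum_CA^k\Big),\qquad N(\fa':a)\ge\frac{|\pi_\fa(A)|^k}{N(\fa)^{1+\eta}}.
\]
\end{theorem}

The constant in $O(k)$ is absolute, so $C_3$ is now explicit as well. We do not claim that this value of $C_3$ is optimal, and we do not decide the boundary case $\epsilon=\epsilon^*$.

We now outline the proof. A probability measure $\mu$ on a finite commutative ring $R$ is \emph{$\gamma$-spread} if $\mu(x+I)\le[R:I]^{-\gamma}$ for every $x\in R$ and every ideal $I$. The first stage is a theorem on spread measures. It needs no hypothesis about subrings.

\begin{theorem}\label{core}
Let $k\ge2$ and $0<\eta<1$. There is $C\le(dk/\eta)^{O(k)}$ such that the following holds if $N(\fm)$ is large in terms of $d,k,\eta$. For $1\le i\le k$ let $B_i$ be the support of a $\gamma_i$-spread measure $\mu_i$ on $\cO/\fm$, where $\gamma_i\ge\eta$ and $\gamma_1+\dots+\gamma_k\ge1+\eta$. Then there are an ideal $\fm'\supset\fm$ and $a\in\cO$ with $N(\fm':a)\ge N(\fm)^{1-\eta}$ and
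\[
\pi_{\fm'}(\Z a)\subset\pi_{\fm'}\Big(\sum_C(B_1-B_1)\cdots(B_k-B_k)\Big).
\]
\end{theorem}

The idea is easiest to see in $\mathbb F_p$. Let $X\subset\mathbb F_p^k$ be a bounded sumset of the Cartesian product of the sets $B_i-B_i$. Since $\sum\gamma_i>1$, a random linear form $\xi$ maps $X$ onto $\mathbb F_p$. By Schreier's lemma, the elements of $X+X+X$ killed by $\xi$ generate all of $\ker\xi$, so they include a basis $\kappa_1,\dots,\kappa_{k-1}$. The form $x\mapsto\det(\kappa_1,\dots,\kappa_{k-1},x)$ is a nonzero multiple of $\xi$, so it too maps $X$ onto $\mathbb F_p$. Its values are bounded sums of products of exactly $k$ differences. Sections \ref{prelim}--\ref{pfcore} carry out a version of this argument in $\cO/\fm$.

The second stage extracts spread measures from an arbitrary set $A$. In Section \ref{decomp} we attach a local dimension to each $\cP$-adic digit of $\cO/\fa$. In Section \ref{pfineq} we freeze, in each of the $k$ factors, the digits whose dimension is below a threshold. To obtain the exponent $k-1$ in Theorem \ref{ineq} we use two thresholds, chosen at random. Section \ref{pfmain} deduces Theorem \ref{main} and gives the matching examples.

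Several ingredients have earlier sources. Covering a field by a linear form and then exploiting a relation is the method of Edgar and Miller \cite{EM03} and of \cite{BKT04}, and for $k=2$ the determinant above is in effect used in \cite{GK07}. In place of Schreier's lemma we use the linearity test of Blum, Luby and Rubinfeld \cite{BLR93}. Restricting to an extremal coset to gain non-concentration is done in \cite{Bou08,TZ23}. The sorting in Section \ref{prelim} is a weighted form of the compression used in \cite{Fra83}. Section \ref{decomp} iterates a greedy partition like that of \cite{GPW17}, and its outcome resembles the multiscale decompositions of fractal geometry, as in \cite{OS23}. No sum-product theorem is used, and neither is Theorem \ref{TZ}.

\subsection*{Notation}
For a finite abelian group $G$ and a set $E$ of rational primes, $G_E$ is the sum of the Sylow subgroups $G_p$ with $p\in E$. If $R$ is a finite commutative ring, then $R_E$ is an ideal and a direct factor. We write $\hat\nu(\chi)=\sum_x\nu(x)\chi(x)$, and $H^\perp$ for the group of characters trivial on $H$. A term $o(1)$ tends to zero as the size of the ring tends to infinity, at a rate depending only on the fixed parameters $d,k,\eta,\beta,J$.

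\section{Additive Preliminaries}\label{prelim}

This section shows that a set whose Fourier mass lies on characters of small order quickly generates a large subgroup, once a few primes are discarded. We need exact containment, for arbitrarily many primes.

\begin{proposition}\label{cover}
Let $0<\beta<1$ and $r=12\lceil1/\beta\rceil$. Let $\nu$ be a probability measure with support $Y$ on a finite abelian group $G$, and suppose that
\[
\sum_{\chi\in\hat G}\ord(\chi)^\beta|\hat\nu(\chi)|^2\le Z.
\]
Let $w_p\ge0$ be weights on the primes, with finite sum $w$. Then there are a positive integer $e\le Z^{50/\beta}$ and a set $E$ of primes with $\sum_{p\in E}w_p\le\beta w$ such that
\[
eG\subset\sum_r(Y-Y)+G_E.
\]
\end{proposition}

\begin{proof}
Let $p_1,\dots,p_s$ be the primes dividing $|G|$. Pick $\chi$ at random with probability proportional to $|\hat\nu(\chi)|^2$. The normalizing sum is at least $1$, so $\E\log\ord(\chi)\le\beta^{-1}\log Z$ by Jensen's inequality. Let $j_i\ge0$ be least such that $p_i^{j_i+1}\mid\ord(\chi)$ has probability at most $1/50$, and put $e=\prod p_i^{j_i}$. Then $j_i\le50\,\E\,v_{p_i}(\ord\chi)$, whence $e\le Z^{50/\beta}$.

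Put $H_i=(eG)_{p_i}$ and $h_i=|H_i|$, and let $T_i$ be the operator that averages over cosets of $H_i$. A character is nontrivial on $H_i$ exactly when $p_i^{j_i+1}$ divides its order. By Parseval's identity, $F=\nu$ satisfies
\begin{equation}\label{infl}
\|F-T_iF\|_2^2\le\tfrac1{50}\|F\|_2^2\qquad(1\le i\le s).
\end{equation}

Choose a transversal $Q$ of $eG$ and number the elements of each $H_i$ from $1$ to $h_i$. This identifies $G$ with the grid $Q\times H_1\times\dots\times H_s$, and $T_i$ averages along lines in direction $i$. To \emph{sort} a function in direction $i$ means to put its values in nonincreasing order on each such line. Sorting preserves $\|F\|_2$. It also preserves \eqref{infl}. Indeed, $2h_l\|F-T_lF\|_2^2$ is the sum of $(F(x)-F(x'))^2$ over ordered pairs $x,x'$ on a common line in direction $l$. This sum is unchanged if $l=i$. If $l\ne i$ it does not increase, because sorting two vectors does not increase their Euclidean distance.

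Put $F_s=\nu$, and for $i=s,\dots,1$ let $F_{i-1}$ be $F_i$ sorted in direction $i$. By construction:
\begin{itemize}
\item[$(*)$] if $F_{i-1}(c,x_1,\dots,x_{i-1},u_i,\dots,u_s)>0$, then at least $u_i$ elements $x_i\in H_i$ satisfy $F_i(c,x_1,\dots,x_i,u_{i+1},\dots,u_s)>0$.
\end{itemize}
Let $S_i$ be the set of grid points with $u_i>h_i/2$. It contains at least half of each line in direction $i$. Since $\|T_iF_0\|_2^2\ge\frac{49}{50}\|F_0\|_2^2$ by \eqref{infl}, we get
\[
\|1_{S_i}F_0\|_2\ge\|1_{S_i}T_iF_0\|_2-\|F_0-T_iF_0\|_2\ge\Big(\frac7{10}-\frac1{\sqrt{50}}\Big)\|F_0\|_2\ge\frac12\|F_0\|_2.
\]
So a point drawn with probability proportional to $F_0^2$ lies in $S_i$ with probability at least $1/4$. Draw $r$ such points independently, and let $E$ consist of the $p_i$ for which fewer than two of them lie in $S_i$. Each $p_i$ belongs to $E$ with probability at most $2(3/4)^{r/2}\le12/r\le\beta$. Fix an outcome with $\sum_{p\in E}w_p\le\beta w$.

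Apply $(*)$ to all $r$ points for $i=1,\dots,s$ in turn. This converts them into $r$ elements of $Y$. If $p_i\notin E$, two of the points each offer more than $h_i/2$ choices at step $i$, whatever was chosen before. We can therefore make the $r$ choices add up to any prescribed element of $H_i$. Hence $\sum_rY+G_E$ contains a coset of $eG$, and the result follows on taking differences.
\end{proof}

\section{Two Propositions Behind Theorem \ref{core}}\label{two}

The first proposition of this section is the only place where sums are converted into products.

\begin{proposition}\label{det}
Let $R$ be a commutative ring, $X\subset R^{\oplus k}$, and $\xi$ a linear form on $R^{\oplus k}$ whose first coefficient is a unit. Let $\kappa_1,\dots,\kappa_t\in X\cap\ker\xi$, and let $\Lambda$ be an additive subgroup of $R^{\oplus k}$ containing them, such that
\[
\Lambda\subset X+\Z\kappa_1+\dots+\Z\kappa_t.
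\]
Then every $k\times k$ determinant with rows in $\Lambda$ is a sum of at most $(kt+1)^k$ determinants with rows in $X$.
\end{proposition}

\begin{proof}
Consider a determinant with rows in $\Lambda$, of which $j$ are \emph{marked}, each marked row being one of the $\kappa_l$. We show by downward induction on $j$ that at most $(kt+1)^{k-j}$ summands are needed. If $j=k$, the matrix kills the coefficient vector of $\xi$, which has a unit entry, so the determinant is zero.

Let $j<k$, and treat the unmarked rows one after another. Write the current row as $x+\sum z_l\kappa_l$ with $x\in X$ and $z_l\in\Z$, and note that $x\in\Lambda$. Replace the row by $x$. By linearity this produces $t$ correction terms, each an integer multiple of a determinant with rows in $\Lambda$ and $j+1$ marked rows. If $j+1=k$ the correction terms vanish. Otherwise we absorb the integer into an unmarked row, which stays in $\Lambda$, and apply the inductive hypothesis. When all unmarked rows have been replaced, the remaining determinant has its rows in $X$. The total number of summands is at most $1+kt(kt+1)^{k-j-1}\le(kt+1)^{k-j}$.
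\end{proof}

The second proposition supplies the hypothesis of the first, with bounded $t$.

\begin{proposition}\label{rel}
Let $0<\beta<1$, $r=12\lceil1/\beta\rceil$ and $t=\lceil20dk/\beta\rceil$. Let $R=\cO/\fm$ and $q=|R|$. Let $\mu$ be a probability measure on an additive subgroup $L$ of $R^{\oplus k}$ such that, for all $x$,
\begin{align}
\mu(x+H)&\le[L:H]^{-\beta}&&\text{for all subgroups }H\subset L,\label{subgp}\\
\mu(x+I^{\oplus k})&\le[R:I]^{-1-\beta}&&\text{for all ideals }I\subset R.\label{ideal}
\end{align}
Put $X=\Supp\mu-\Supp\mu$. Then there are a positive integer $e=q^{o(1)}$ and a set $E$ of primes with $|R_E|\le q^{3\beta}$ such that the following holds after reduction to $R/R_E$. For some linear form $\xi$ whose first coefficient is a unit, and some $\kappa_1,\dots,\kappa_{2t}\in\ker\xi\cap\sum_{3r}X$,
\[
eL\subset\sum_rX+\Z\kappa_1+\dots+\Z\kappa_{2t}.
\]
\end{proposition}

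\begin{proof}
Every subgroup of $R^{\oplus k}$ is generated by $D=dk$ elements. Let $\sigma$ be the law of the difference of two independent samples of $\mu$. It inherits the bounds \eqref{subgp} and \eqref{ideal}, and for every subgroup $H\subset L$,
\[
\sum_{\psi\in H^\perp}|\hat\mu(\psi)|^2=[L:H]\,\sigma(H).
\]
We always apply Proposition \ref{cover} with the weights $w_p=\log|R_p|$.

\smallskip
\noindent\textbf{Step 1: the linear form.} Let $\xi$ be a uniformly random linear form on $R^{\oplus k}$. Fix $\chi\in\hat R$, let $I$ be the largest ideal in $\ker\chi$, and put $H=L\cap I^{\oplus k}$. The map $\xi\mapsto\chi\circ\xi|_L$ is a homomorphism into $\hat L$, and the annihilator of its image is $H$. Hence $\chi\circ\xi|_L$ is uniform on $H^\perp$. For each $n\ge1$ this gives
\[
\E\sum_{\substack{\psi\in\hat L\\ \psi^n=\chi\circ\xi}}|\hat\mu(\psi)|^2=\frac1{[L:H]}\sum_{\psi\in(nH)^\perp}|\hat\mu(\psi)|^2=[H:nH]\,\sigma(nH)\le n^D[R:I]^{-1-\beta}.
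\]
At most $[R:I]$ characters $\chi$ correspond to a given $I$, and each has order at most $[R:I]$. By Lemma \ref{divisor}, the quantity
\[
\sum_{n\mid q}n^{-D}\sum_{\chi\in\hat R}\ord(\chi)^\beta\sum_{\psi^n=\chi\circ\xi}|\hat\mu(\psi)|^2
\]
therefore has mean at most $q^{o(1)}$. By the same lemma, the first coefficient of $\xi$ is a unit with probability $q^{-o(1)}$. Fix a $\xi$ for which this coefficient is a unit and the displayed quantity is at most $q^{o(1)}$.

Put $L_0=L\cap\ker\xi$. Let $L'$ be any subgroup of $L_0$, and let $n\mid q$ be the exponent of $L_0/L'$. If $\psi\in\hat L$ is trivial on $L'$, then $\psi^n$ is trivial on $L_0$. So $\psi^n=\chi\circ\xi$ for some $\chi\in\hat R$, and $\ord(\psi)\le n\ord(\chi)$. Consequently
\begin{equation}\label{energy}
\sum_{\psi\in(L')^\perp}\ord(\psi)^\beta|\hat\mu(\psi)|^2\le[L_0:L']^{D+1}q^{o(1)}\qquad\text{for all subgroups }L'\subset L_0.
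\end{equation}

\smallskip
\noindent\textbf{Step 2: the relations.} Apply Proposition \ref{cover} to the image of $\mu$ in $G=L/L_0$, using \eqref{energy} with $L'=L_0$. We obtain $e_0=q^{o(1)}$ and a set $E_1$ with $|R_{E_1}|\le q^\beta$. Pass to $R/R_{E_1}$, keeping the notation and the value of $q$. Since every group in question is the direct sum of its Sylow subgroups, \eqref{subgp} and \eqref{energy} remain valid. Write $x\mapsto\bar x$ for the map $L\to G$, and put $G_0=e_0G$. There is now a function
\[
f:G_0\to\sum_rX\qquad\text{with }\overline{f(y)}=y\text{ for all }y\in G_0.
\]

Let $x$ have the law $\sigma$ conditioned on the event $\bar x\in G_0$. By the Cauchy--Schwarz inequality, this event has probability at least $[G:G_0]^{-1}\ge e_0^{-D}=q^{-o(1)}$. Let $y,y'$ be uniform in $G_0$, with $x,y,y'$ independent, and consider the pair
\[
\kappa=f(y)+f(y')-f(y+y'),\qquad\kappa'=x+f(y)-f(y+\bar x).
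\]
Both entries lie in $L_0\cap\sum_{3r}X$, because $0\in X=-X$. Let $\kappa_1,\dots,\kappa_{2t}$ be the entries of $t$ independent copies of this pair, and let $L_1$ be the group they generate.

Given $L_1$, let $\rho_p$ be the probability that an entry of a fresh pair has nonzero $p$-component in $L/L_1$. By Lemma \ref{gen}, $\E\rho_p\le D/t\le\beta/20$. So each prime lies in $E_2=\{p:\rho_p>1/20\}$ with probability at most $\beta$, and we may fix the $\kappa_l$ so that $|R_{E_2}|\le q^\beta$. Put
\[
L_2=L_1+(L_0)_{E_2},\qquad V=L/L_2.
\]
For every prime $p$, the $p$-components of $\kappa$ and $\kappa'$ in $V$ now both vanish with probability at least $19/20$.

\smallskip
\noindent\textbf{Step 3: $L_2$ has small index in $L_0$.} Let $f_p:G_0\to V_p$ be induced by $f$, and let $x_p$ be the component of $x$ in $V_p$. The bound for $\kappa$ lets us apply Lemma \ref{BLR} to $f_p$, which gives a homomorphism $\varphi_p:G_0\to V_p$. That lemma and the bound for $\kappa'$ yield
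\[
\Pr\big(x_p\ne\varphi_p(\bar x)\big)\le\tfrac2{20}+\tfrac1{20}<\tfrac14.
\]
Put $U_p=\varphi_p(G_0)$. Then $|U_p|\le|G_p|$, so $\prod_p[V_p:U_p]\ge|V|/|G|=[L_0:L_2]$. By Markov's inequality, with probability at least $1/2$ the set $S=\{p\mid q:x_p\in U_p\}$ satisfies
\[
\sum_{p\in S}\log[V_p:U_p]\ge\frac12\sum_p\log[V_p:U_p].
\]
There are $q^{o(1)}$ possibilities for $S$, so one such set occurs with probability $q^{-o(1)}$. For this set, the subgroup $H=\{z\in L:z_p\in U_p\text{ for all }p\in S\}$ has
\[
[L:H]\ge[L_0:L_2]^{1/2},\qquad\sigma(H)\ge q^{-o(1)}.
\]
By \eqref{subgp}, it follows that $[L_0:L_2]=q^{o(1)}$.

\smallskip
\noindent\textbf{Step 4: conclusion.} Apply Proposition \ref{cover} to the image of $\mu$ in $V$, using \eqref{energy} with $L'=L_2$. We obtain $e=q^{o(1)}$ and a set $E_3$ with $|R_{E_3}|\le q^\beta$ such that $eL\subset\sum_rX+L_2+L_{E_3}$. The proposition holds with $E=E_1\cup E_2\cup E_3$.
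\end{proof}

\section{Proof of Theorem \ref{core}}\label{pfcore}

Put $R=\cO/\fm$, $q=|R|$ and $\beta=\eta^3/(8k)$. Recall that every ideal of $R$ is principal.

\subsection{Passing to extremal cosets}
Among all choices of an ideal $I=cR$, additive subgroups $M_1,\dots,M_k\subset I$ and elements $x_1,\dots,x_k\in R$, take one that maximizes
\[
\Phi=[R:I]^{1+\eta/2}\prod_{i=1}^k\mu_i(x_i+M_i)\,[R:M_i]^\beta.
\]
The choice $I=M_i=R$ shows that $\Phi\ge1$. The spread hypothesis gives $\prod_i\mu_i(x_i+M_i)\le[R:I]^{-1-\eta}$. Therefore
\begin{equation}\label{cost}
[R:I]\le q^{2k\beta/\eta},\qquad\prod_i\mu_i(x_i+M_i)\ge[R:I]^{-3/2}q^{-k\beta}\ge q^{-4k\beta/\eta}.
\end{equation}

Let $\tilde R=R/\operatorname{Ann}(c)$. Multiplication by $c$ is an isomorphism of $R$-modules $\tilde R\to I$, whose inverse we write as division by $c$. Note that $|\tilde R|\ge q^{1/2}$. Put $\tilde M_i=M_i/c$. Let $\tilde\mu_i$ be the law of $(b-x_i)/c$, where $b$ has the law $\mu_i$ conditioned on $x_i+M_i$, and let $\tilde B_i$ be its support. We check that $\mu=\tilde\mu_1\times\dots\times\tilde\mu_k$ on $L=\tilde M_1\times\dots\times\tilde M_k$ satisfies the hypotheses of Proposition \ref{rel} over $\tilde R$.

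Replacing $M_i$ by a subgroup cannot increase $\Phi$, so $\tilde\mu_i(y+H_i)\le[\tilde M_i:H_i]^{-\beta}$ for every subgroup $H_i\subset\tilde M_i$. Given a subgroup $H\subset L$, let $H_i$ consist of the $i$-th coordinates of those elements of $H$ whose earlier coordinates vanish. Then $|H|=\prod|H_i|$. In a coset of $H$, the earlier coordinates confine the $i$-th one to a coset of $H_i$. This proves \eqref{subgp}. Next let $\tilde I$ be an ideal of $\tilde R$. Replacing $I$ by $c\tilde I$ and each $M_i$ by $M_i\cap c\tilde I$ cannot increase $\Phi$ either. Hence $\prod_i\tilde\mu_i(y_i+\tilde I)\le[\tilde R:\tilde I]^{-1-\eta/2}$ for all $y_i$, which implies \eqref{ideal}.

\subsection{Expanding the determinants}
Take $e,E,\xi$ and the $\kappa_l$ from Proposition \ref{rel}. Apply Proposition \ref{det} over $\tilde R/\tilde R_E$ to the set $\sum_{3r}X$ and the group $\Lambda=eL+\sum_l\Z\kappa_l$. If $z\in\Z$ and $u_i\in\tilde M_i$, the diagonal matrix with entries $zeu_1,eu_2,\dots,eu_k$ has its rows in $\Lambda$. In a matrix with rows in $\sum_{3r}X$, the entries of column $i$ lie in $\sum_{3r}(\tilde B_i-\tilde B_i)$. The sets $\tilde B_i-\tilde B_i$ are symmetric and contain $0$, so expanding gives
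\[
ze^ku_1\cdots u_k\in\sum_C(\tilde B_1-\tilde B_1)\cdots(\tilde B_k-\tilde B_k)+\tilde R_E,
\]
where $C=(2kt+1)^k\,k!\,(3r)^k\le(dk/\eta)^{O(k)}$. Multiply by $c^k$, and let $I_0=c^k\tilde R_E$. This is an ideal of $R$ with $|I_0|\le q^{3\beta}$, and
\begin{equation}\label{line}
\Z\,e^kv_1\cdots v_k\subset\sum_C(B_1-B_1)\cdots(B_k-B_k)+I_0\qquad\text{for all }v_i\in M_i.
\end{equation}

\subsection{The choice of $a$}
Let $v\in M_i$ be the difference of two independent samples of $\mu_i$ conditioned on $x_i+M_i$. By Lemma \ref{divisor} there is $v_i\in M_i$ such that $vR=v_iR$ with probability $q^{-o(1)}$. Since $\mu_i$ is $\eta$-spread, this probability is at most $[R:v_iR]^{-\eta}/\mu_i(x_i+M_i)$. Put $a=e^kv_1\cdots v_k$. By \eqref{cost},
\[
[R:aR]\le e^{dk}\prod_i[R:v_iR]\le q^{4k\beta/\eta^2+o(1)}=q^{\eta/2+o(1)}.
\]
Let $\fm'$ be the preimage of $I_0$ in $\cO$, and lift $a$ to $\cO$. For large $q$,
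\[
N(\fm':a)\ge|aR|/|I_0|\ge q^{1-\eta/2-3\beta-o(1)}\ge q^{1-\eta}.
\]
Together with \eqref{line}, this proves Theorem \ref{core}.\qed

\section{Decomposition of the set $A$}\label{decomp}

Write $\fa=\prod_\cP\cP^{n_\cP}$ and $N=N(\fa)$. A \emph{digit} is a pair $(\cP,i)$ with $1\le i\le n_\cP$. In this section we distribute $\log|A|$ among the digits.

\begin{proposition}\label{slopes}
Let $J\ge1$ be an integer and let $A\subset\cO/\fa$ be nonempty. One can assign to each digit a number $\theta(\cP,i)\in\{j/(J+1):0\le j<J\}$, nondecreasing in $i$, with the following properties.
\begin{itemize}
\item[(i)] $\sum_{\cP,i}\theta(\cP,i)\log N(\cP)\ge\log|A|-(2/J+o(1))\log N$.
\item[(ii)] For $\gamma>0$ let $s_\cP(\gamma)$ be the number of $i$ with $\theta(\cP,i)<\gamma$. There is a probability measure $\nu_\gamma$ on $A$, supported in one class modulo $\prod\cP^{s_\cP(\gamma)}$, such that for all $x$ and all $\fc=\prod\cP^{c_\cP}$ with $s_\cP(\gamma)\le c_\cP\le n_\cP$,
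\[
\nu_\gamma(x+\fc)\le\prod_\cP\ \prod_{s_\cP(\gamma)<i\le c_\cP}N(\cP)^{-(1+1/J)\theta(\cP,i)}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
We construct ideals $\fa=\fb_J\subset\dots\subset\fb_0=\cO$ and nonempty sets $A_j\subset\cO/\fb_j$, starting from $A_J=A$. For $j<J$, each $x\in A_j$ will have a nonempty set $S(x)\subset A_{j+1}$ of lifts. We require, for all $y$,
\begin{align}
|S(x)\cap(y+\fc)|&\le[\fb_j:\fc]^{-j/J}|S(x)|&&(\fb_{j+1}\subset\fc\subset\fb_j),\label{d1}\\
|A_j\cap(y+\fc)|&\le2\,[\fc:\fb_j]^{j/J}&&(\fc\supset\fb_j),\label{d2}\\
|A_{j+1}|&\le N^{o(1)}\sum_{x\in A_j}|S(x)|.\label{d3}
\end{align}
For $j=J$ only \eqref{d2} is required, and it is trivial.

Suppose that $A_{j+1}$ is given. We exhaust it by removing pieces one at a time. If $A'$ is what remains, remove a piece $S=A'\cap(y+\fb)$, where $y$ and $\fb\supset\fb_{j+1}$ maximize the \emph{score} $|S|\,N(\fb)^{j/J}$. For $j=0$ take $\fb=\cO$. All scores lie in $[1,N]$. By Lemma \ref{divisor}, there are an ideal $\fb_j$ and a number $W$ such that the pieces with $\fb=\fb_j$ and score in $[W,2W]$ contain a proportion $N^{-o(1)}$ of $A_{j+1}$. These pieces lie in distinct classes modulo $\fb_j$. Let $A_j$ be the set of these classes, and let $S(x)$ be the piece in the class $x$.

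Then \eqref{d3} holds, and \eqref{d1} follows from the maximality of the score. All the selected pieces were still present just before the first of them was removed. So together they have at most $2WN(\fc)^{-j/J}$ points in any class modulo $\fc\supset\fb_j$. Each has at least $WN(\fb_j)^{-j/J}$ points, and \eqref{d2} follows.

Define $\theta(\cP,i)=j/(J+1)$ when $v_\cP(\fb_j)<i\le v_\cP(\fb_{j+1})$. By \eqref{d2} at level $j+1$, we have $|S(x)|\le2[\fb_j:\fb_{j+1}]^{(j+1)/J}$ for $x\in A_j$. With \eqref{d3} and $|A_0|=1$, this gives
\[
|A|\le N^{o(1)}\prod_{j<J}[\fb_j:\fb_{j+1}]^{(j+1)/J}.
\]
Since $(j+1)/J\le j/(J+1)+2/J$, we obtain (i).

For (ii), note that $\prod\cP^{s_\cP(\gamma)}=\fb_j$ for some $j$. Fix $x_j\in A_j$, and for $l=j,\dots,J-1$ choose $x_{l+1}$ uniformly in $S(x_l)$. Let $\nu_\gamma$ be the law of $x_J$. Given $x_l$, the event $x_J\in x+\fc$ confines $x_{l+1}$ to one class modulo $\fc_l=(\fc+\fb_{l+1})\cap\fb_l$. By \eqref{d1},
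\[
\nu_\gamma(x+\fc)\le\prod_{l=j}^{J-1}[\fb_l:\fc_l]^{-l/J}.
\]
The index $[\fb_l:\fc_l]$ is the product of $N(\cP)$ over the digits with $\theta(\cP,i)=l/(J+1)$ and $i\le c_\cP$. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{ineq}}\label{pfineq}

Discarding elements, we may assume that $\pi_\fa$ is injective on $A$. We may also assume that $|A|^k>N^{1+\eta}$, since otherwise $\fa'=\cO$ works. Apply Proposition \ref{slopes} to $\pi_\fa(A)$ with $J=\lceil4k/\eta\rceil$, and regard the $\nu_\gamma$ as measures on $A\subset\cO$.

\subsection{Two random thresholds}
We use a threshold $\lambda$ for one factor and a threshold $\alpha$ for the other $k-1$, where $(k-1)\alpha+\lambda=1$.

\begin{lemma}\label{threshold}
Let $\lambda$ be uniform in $(0,1/k)$ and let $\alpha=(1-\lambda)/(k-1)$. For $0\le\theta<1$,
\[
\E\big(\lfloor\theta/\alpha\rfloor-\mathbf 1\{\theta<\lambda\}\big)\ge k\theta-1.
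\]
\end{lemma}

\begin{proof}
The variable $\alpha$ is uniform in $(1/k,1/(k-1))$. If $\theta<1/k$, the integer part is zero and $\Pr(\theta<\lambda)=1-k\theta$, so equality holds. Otherwise the indicator vanishes, and we write $k\theta=j+v$ with $j$ an integer, $1\le j\le k-1$ and $0\le v<1$. Always $\theta/\alpha\ge(k-1)j/k\ge j-1$. Moreover $\theta/\alpha\ge j$ when $\alpha\le1/k+v/(kj)$, which has probability $\min\{1,v(k-1)/j\}\ge v$. So the mean is at least $j-1+v=k\theta-1$.
\end{proof}

Define
\[
\ell_\cP=\sum_{i=1}^{n_\cP}\Big\lfloor\frac{\theta(\cP,i)}\alpha\Big\rfloor,\qquad m_\cP=\max\{0,\ \ell_\cP-s_\cP(\lambda)\},\qquad\fm=\prod_\cP\cP^{m_\cP}.
\]
Sum Lemma \ref{threshold} over the digits with weights $\log N(\cP)$, and use Proposition \ref{slopes}(i). This shows that we can fix $\lambda\in(0,1/k)$ with
\begin{equation}\label{size}
N(\fm)\ge|A|^kN^{-1-2k/J-o(1)}.
\end{equation}
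In particular $N(\fm)\ge N^{\eta/3}$ for large $N$. Each term of $\ell_\cP$ is at most $k-1$, and the first $s_\cP(\alpha)$ terms vanish. Therefore
\begin{equation}\label{depth}
(k-1)s_\cP(\alpha)+s_\cP(\lambda)+m_\cP\le(k-1)n_\cP\qquad\text{whenever }m_\cP>0.
\end{equation}

\subsection{Spread measures modulo $\fm$}
Put $\lambda'=\max\{\lambda,1/(J+1)\}$. Then $\lambda'\le\alpha$, and $s_\cP(\lambda')=s_\cP(\lambda)$ because every positive $\theta(\cP,i)$ is at least $1/(J+1)$. Let $\gamma\in\{\alpha,\lambda'\}$. For integers $0\le u\le m_\cP$,
\begin{equation}\label{frost}
\sum_{s_\cP(\gamma)<i\le\min\{s_\cP(\gamma)+u,\,n_\cP\}}\theta(\cP,i)\ge\gamma u.
\end{equation}
Indeed, either the sum has $u$ terms, each at least $\gamma$, or it runs up to $n_\cP$. In the second case it includes every $\theta(\cP,i)\ge\alpha$, so it is at least $\alpha\ell_\cP\ge\gamma u$.

Choose $x_\gamma\in\Supp\nu_\gamma$, and $b_\gamma\in\cO$ with $v_\cP(b_\gamma)=s_\cP(\gamma)$ for all $\cP\mid\fa$. If $x$ has the law $\nu_\gamma$, then $(x-x_\gamma)/b_\gamma$ is integral at all these primes. Let $\mu_\gamma$ be the law of its reduction modulo $\fm$. The class of $(x-x_\gamma)/b_\gamma$ modulo a divisor $\prod\cP^{u_\cP}$ of $\fm$ determines $x$ modulo $\prod\cP^{\min\{s_\cP(\gamma)+u_\cP,\,n_\cP\}}$. By Proposition \ref{slopes}(ii) and \eqref{frost}, $\mu_\gamma$ is $(1+1/J)\gamma$-spread on $\cO/\fm$.

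\subsection{Return to $A$}
Take $k-1$ copies of $\mu_\alpha$ and one of $\mu_{\lambda'}$. Their exponents are each at least $1/J$ and add up to at least $1+1/J$. Theorem \ref{core}, with $1/J$ in place of $\eta$, gives a constant $C'\le(dk/\eta)^{O(k)}$, an ideal $\fm'\supset\fm$ and an element $a_0\in\cO$. Put
\[
c=b_\alpha^{k-1}b_{\lambda'},\qquad a=ca_0,\qquad\fa'=\prod_{\cP\mid\fm}\cP^{v_\cP(c)+v_\cP(\fm')}.
\]
By \eqref{depth}, $\fa'\supset\fa^{k-1}$. Multiplying the conclusion of Theorem \ref{core} by $c$ clears the denominators, so
\[
\Z a\subset\sum_{C'}(A-A)^k+\fa'\subset\sum_CA^k-\sum_CA^k+\fa',\qquad C=2^{k-1}C'.
\]
Finally, $(\fa':a)=(\fm':a_0)$, and $N(\fm)\le N^k$ by \eqref{depth}. Since $3k/J\le3\eta/4$, \eqref{size} gives
\[
N(\fa':a)\ge N(\fm)^{1-1/J}\ge|A|^kN^{-1-3k/J-o(1)}\ge|A|^kN^{-1-\eta}
\]
for large $N$. This proves Theorem \ref{ineq}.\qed

\section{Proof of Theorem \ref{main}}\label{pfmain}

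Put $k=C_2$ and $N=N(\fa)$.

\subsection{The case $\epsilon<\epsilon^*$}
Here $k\ge2$, because $\epsilon^*>0$. Let $m=\min\{C_1,k-1\}$, and apply Theorem \ref{ineq} with $\eta=\min\{1/2,\,d(\epsilon^*-\epsilon)\}$. The inclusion it provides persists modulo $\fa''=\fa'+\fa^m$, and $\fa''\supset\fa^{C_1}$. Since $[\fa'':\fa']\le[\fa^m:\fa^{k-1}]=N^{k-1-m}$,
\[
N(\fa'':a)\ge N^{k\delta-1-\eta-(k-1-m)}=N^{d\epsilon^*-\eta}\ge N^{d\epsilon}.
\]
The integer $n=|\pi_{\fa''}(\Z a)|$ lies in $(\fa'':a)$, so $n^d\ge N(\fa'':a)$. Hence $n\ge N^\epsilon$, and the triple is admissible.

\subsection{The case $\epsilon>\epsilon^*$}
Fix $C_3$. We give counterexamples with $N$ arbitrarily large. Take an odd prime $l\equiv1\pmod d$, and let $K$ be the subfield of degree $d$ of the $l$-th cyclotomic field. Every prime that is a primitive root modulo $l$ is inert in $K$. So for large $x$ the interval $[x,2x]$ contains at least two inert primes. By the definition of $\epsilon^*$, one of the following cases holds.

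\smallskip
\noindent\textbf{Case 1: $d\epsilon>C_1-k(1-\delta)$.} Fix an inert prime $p$, and take $\fa=(p^n)$ and $A=p^s\cO$ with $s=\lfloor(1-\delta)n\rfloor$. Then $|\pi_\fa(A)|\ge N^\delta$, and all $k$-fold products lie in $p^{ks}\cO$. Modulo an ideal containing $\fa^{C_1}$, an element of $p^{ks}\cO$ has order at most $p^{\max\{0,\,C_1n-ks\}}$. For large $n$ this is less than $N^\epsilon=p^{dn\epsilon}$.

\smallskip
\noindent\textbf{Case 2: $d\epsilon>k\delta-1$.} Fix an integral basis $\omega_1,\dots,\omega_d$. For an inert prime $p$ and an integer $1\le j\le k$, let
\[
A(p,j)=\Big\{\sum_ix_i\omega_i:\ x_i\in\Z,\ 0\le x_i<c\,p^{j/k}\Big\}.
\]
Here $c=c(K,k,C_3)\in(0,1)$ is so small that, for $A=A(p,j)$, all coordinates of all elements of $\sum_{C_3}A^k-\sum_{C_3}A^k$ are less than $p^j/3$ in absolute value. The set $A(p,j)$ meets at least $c^dp^{dj/k}$ classes modulo $p$.

We claim that, modulo any power $p^m$, a cyclic group contained in this difference set has order at most $p^{j-1}$. This is clear if $m<j$. Suppose $m\ge j$. Every nontrivial subgroup of $\Z/p^m\Z$ has an element at distance at least $p^m/3$ from $p^m\Z$. So each coordinate projection of the group is trivial, and the claim follows.

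If $k\delta<1$, take $\fa=(p)$ and $A=A(p,1)$ with $p$ large. Then $|\pi_\fa(A)|\ge N^\delta$, and only the trivial group occurs.

If $k\delta\ge1$, choose a non-integer $u$ with $k\delta-1<u<\min\{d\epsilon,k-1\}$. Write $u=j-1+v$ with $j$ an integer, $1\le j\le k-1$ and $0<v<1$. For large $x$ take distinct inert primes $p_1\asymp x^{1-v}$ and $p_2\asymp x^v$, and let $\fa=(p_1p_2)$, so that $N\asymp x^d$. Put
\[
A=\big(A(p_1,j)+p_1^{C_1}\cO\big)\cap\big(A(p_2,j+1)+p_2^{C_1}\cO\big).
\]
By the Chinese remainder theorem $|\pi_\fa(A)|\gg x^{d(u+1)/k}$, which exceeds $N^\delta$ for large $x$. By the claim, modulo any $\fa'\supset\fa^{C_1}$, a cyclic group in $\sum_{C_3}A^k-\sum_{C_3}A^k$ has order at most $p_1^{j-1}p_2^j\ll x^u$. For large $x$ this is less than $N^\epsilon$. The proof of Theorem \ref{main} is complete.\qed

\appendix
\section{Three Standard Lemmas}

\begin{lemma}\label{divisor}
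Let $R=\cO/\fm$ and $q=|R|$. The number of divisors of $q$, the number of ideals of $R$, and the ratio $|R|/|R^*|$ are all $q^{o(1)}$.
\end{lemma}

\begin{proof}
The first assertion is the divisor bound $\tau(q)=q^{o(1)}$. At most $d$ primes $\cP$ lie above each $p$, and $v_\cP(\fm)\le v_p(q)$. So $R$ has $\prod_\cP(v_\cP(\fm)+1)\le\tau(q)^d$ ideals. Each $\cP\mid\fm$ contributes a factor at most $2$ to $|R|/|R^*|$, so this ratio is at most the number of ideals.
\end{proof}

\begin{lemma}\label{gen}
Let $G$ be a finite abelian $p$-group generated by $D$ elements, and let $S_1,\dots,S_{t+1}$ be independent, identically distributed random subsets of $G$. The probability that $S_{t+1}$ is not contained in the group generated by $S_1,\dots,S_t$ is at most $D/(t+1)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by all the $S_i$. The space $\Gamma/p\Gamma$ has dimension at most $D$, so it is spanned by at most $D$ of the $S_i$, and these generate $\Gamma$. Hence at most $D$ of the sets fail to lie in the group generated by the others. The bound follows by symmetry.
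\end{proof}

The last lemma is the linearity test of \cite{BLR93}, with the usual majority argument.

\begin{lemma}\label{BLR}
Let $f:G\to V$ be a map of finite abelian groups such that $f(y)+f(y')\ne f(y+y')$ for at most a proportion $\rho<1/6$ of the pairs $(y,y')$. Then there is a homomorphism $\varphi:G\to V$ such that, for each $g\in G$, the identity $f(y+g)-f(y)=\varphi(g)$ fails for at most a proportion $2\rho$ of the $y\in G$.
\end{lemma}

\begin{proof}
Fix $g$, and let $y,y'$ be independent and uniform. With probability at least $1-2\rho$,
\[
f(y+g)+f(y')=f(y+y'+g)=f(y'+g)+f(y).
\]
So two independent copies of $f(y+g)-f(y)$ agree with probability at least $1-2\rho$, and some value $\varphi(g)$ is taken with at least this probability. Given $g$ and $g'$, since $6\rho<1$ there is a $y$ for which $f(y+g)-f(y)=\varphi(g)$, $f(y+g+g')-f(y+g)=\varphi(g')$ and $f(y+g+g')-f(y)=\varphi(g+g')$ all hold. Thus $\varphi$ is additive.
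\end{proof}

\end{document}
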